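\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Os}{\mathcal{O}^{*}}
\newcommand{\sg}{\operatorname{SG}}
\newcommand{\mg}{\operatorname{MG}}
\newcommand{\csg}{\operatorname{CSG}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mR}{\mathcal{R}}

\title{Counting connected graphs beyond all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Panafieu proved that the number of connected graphs with $n$ vertices and $n+k$ edges has a complete asymptotic expansion when $k$ is proportional to $n$. We control all the orders of this expansion at once. The coefficient of $k^{-d}$ is asymptotic to an explicit negative constant times $(d-1)!/(\log 2)^d$, so the series diverges at every density. Stopped after $\lceil k\log 2\rceil$ terms, it has relative error $\bigO(2^{-k}/\sqrt k)$, uniformly for $k=\bigO(n)$, and this order is optimal. The error is at most $2^{-k+o(k)}$ as long as $k\to\infty$ and $k=o(n^2)$.

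\noindent\textbf{keywords.} connected graphs, analytic combinatorics, divergent series, optimal truncation
\end{abstract}

\section{Introduction}

Let $\csg_{n,k}$ be the number of connected simple graphs on $n$ labelled vertices with \emph{excess} $k$, that is, with $n+k$ edges. We determine how much precision can be extracted from its asymptotic expansion.

\paragraph{Related works}

\cite{W77} computed the generating functions of connected graphs of fixed excess, and \cite{FSS04} gave complete expansions in that case. \cite{BCM90} found the first term of the asymptotics for all $k$. Other proofs are due to \cite{PW05} and \cite{HS06}. For dense graphs, \cite{W70} gave an expansion in binomial coefficients; see \cite{MN26} for a recent counterpart in the model $G(n,p)$.

When $\alpha=k/n$ stays in a compact subset of $(0,\infty)$, the most precise result is that of \cite{dP16,dP19}. For each \emph{fixed} $d$,
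\begin{equation}\label{eq:known}
 \csg_{n,k}=D_{n,k}\bigg(\sum_{\ell<d}c_\ell(\alpha)k^{-\ell}+\bigO_d(k^{-d})\bigg),\qquad c_0=1.
\end{equation}
Here $\lambda>0$ is defined by $\frac\lambda2\coth\frac\lambda2=1+\alpha$, and
\[
 D_{n,k}=\frac{n^{n+k}}{\sqrt{2\pi n}}\,
 \frac{(2\sinh(\lambda/2))^n}{\lambda^{n+k}}\,
 \frac{(e^\lambda-1-\lambda)\,e^{-(1+\alpha/2)\lambda}}{\sqrt{\frac\lambda2(e^{2\lambda}-1-2\lambda e^\lambda)}}.
\]
This statement leaves open the growth of the coefficients, the convergence of the series, and the dependence of the error on $d$.

\paragraph{Contributions}

The following theorem settles these three questions.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that the functions $c_d(\alpha)$ defined in Equation~\eqref{eq:cd} have the following properties.
\begin{enumerate}
\item[(i)] For all integers $n,k\ge1$, with $\alpha=k/n$,
\[
 \bigg|\frac{\csg_{n,k}}{D_{n,k}}-\sum_{0\le d<k\log2}\frac{c_d(\alpha)}{k^d}\bigg|
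 \le e^{C(1+\alpha^2)}\,\frac{2^{-k}}{\sqrt k}.
\]
\item[(ii)] For all $\alpha>0$ and $d\ge1$,
\[
 \bigg|\frac{(\log2)^d}{(d-1)!}\,c_d(\alpha)+K(\alpha)\bigg|\le\frac{e^{C(1+\alpha^2)}}{\sqrt d},
 \qquad\text{where}\quad
 K(\alpha)=\frac{e^{-(1+\alpha/2)\lambda}}{2\pi}\sqrt{\frac{\lambda-2\alpha}{\lambda+2\alpha}}>0.
\]
\end{enumerate}
\end{theorem}

Let $\Err_d=\csg_{n,k}/D_{n,k}-\sum_{\ell<d}c_\ell(\alpha)k^{-\ell}$, and let $k\to\infty$ with $k/n$ bounded above. Summing the terms of order between $d$ and $k\log2$ gives three consequences.
\begin{itemize}
\item Uniformly for $1\le d\le k\log2$, we have $\Err_d=\bigO(d!/(k\log2)^d)$. This contains~\eqref{eq:known}, so our coefficients are those of de Panafieu.
\item If $d\to\infty$ and $d/k\to\vartheta<\log2$, then $\Err_d\sim c_d(\alpha)k^{-d}/(1-\vartheta/\log2)$.
\item The error in (i) has the optimal order. Indeed $\Err_d-\Err_{d+1}=c_d(\alpha)k^{-d}$, so for every sufficiently large $d$, one of $|\Err_d|$, $|\Err_{d+1}|$ is at least a constant times $2^{-k}/\sqrt k$.
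\end{itemize}
We have not optimized the factor $e^{C\alpha^2}$, and we claim optimality only for bounded $\alpha$. For $k\to\infty$ with $k=o(n^2)$, the formula of \cite{BCM90} gives $\csg_{n,k}=D_{n,k}e^{o(k)}$, so (i) still has relative error at most $2^{-k+o(k)}$. For denser graphs the same precision is elementary; see the end of Section~\ref{sec:asym}.

The rate $2^{-k}$ has a simple meaning. There are about $2^n$ ways to halve the vertex set, and $n+k$ random edges avoid a given cut with probability about $2^{-n-k}$.

The proof uses neither cores nor the patchworks of \cite{dP16}. We multiply the generating function of multigraphs by the same series with the opposite edge weight, which cancels the trees. We claim no novelty for the resulting identity. Formulas of this type for the inversion enumerator of trees, and their proofs by factoring paths, go back to \cite{G80}. Negative edge weights are central in \cite{FSS04}, and related random walks appear in \cite{HS06} and \cite{CS25}. We isolate one large factor in a product as in \cite{W70}, \cite{B75} and \cite{Bo18}. Truncation at the least term is classical for saddle-point integrals; see \cite{BH91}.

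\section{Notations and models}

\paragraph{Notations}

We write $L=\log2$. From now on, the positive constants $c$, $C$ and those implied by $\bigO$, $\Theta$ are absolute. Both $X\lesssim Y$ and $X=\Os(Y)$ mean $|X|\le e^{C(1+\alpha^2)}Y$. No negative power of $\alpha$ is hidden in this notation.

\paragraph{The saddle point}

Set
\[
 s(x)=\frac{\sinh(x/2)}{x/2}=\prod_{l\ge1}\Big(1+\frac{x^2}{4\pi^2l^2}\Big),
 \qquad
 \mu(x)=\frac{xs'(x)}{s(x)}=\frac x2\coth\frac x2-1=\sum_{l\ge1}\frac{2x^2}{x^2+4\pi^2l^2},
\]
so that $\mu(\lambda)=\alpha$. For $x>0$, the function $\mu(x)/x$ increases and $\mu(x)/x^2$ decreases. Hence $\log s$ is convex, $\mu/2\le\log s\le\mu\le x^2/12$, and $\mu(x)=\Theta(\alpha)$ when $x=\Theta(\lambda)$. Also $\lambda=\Theta(\sqrt\alpha+\alpha)$. If $x$ has argument $\theta\in(-\pi/2,\pi/2)$ and $a>0$, then $|x^2+a|\ge(|x|^2+a)\cos\theta$. Therefore
\begin{equation}\label{eq:sector}
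 |\mu(x)|,\ |\log s(x)|\le\mu(|x|)/\cos\theta.
\end{equation}
We introduce
\[
 b=\frac{\lambda\mu'(\lambda)}{\alpha}\in[1,2],\qquad
 \beta=\frac\lambda2-\alpha=1-\frac{\lambda}{e^\lambda-1},\qquad
 \Phi=\beta e^{-(1+\alpha/2)\lambda}.
\]
Then $\sqrt\alpha\lesssim\Phi\lesssim\sqrt\alpha$. Direct computation gives
\begin{equation}\label{eq:D}
 D_{n,k}=\frac{\Phi}{\sqrt{2\pi bk}}\,\frac{n^{n+k}s(\lambda)^n}{\lambda^k},
 \qquad \alpha(1+b)=\frac{\lambda^2}4-\alpha^2,
 \qquad K(\alpha)=\frac{\Phi}{2\pi\sqrt{\alpha(1+b)}}.
\end{equation}

\paragraph{Trees}

We rescale the generating function of rooted trees so that $T=ze^{T-1}$ and $T(1)=1$. Let $\sigma_j=j^je^{-j}/j!$. This sequence decreases and is $\Theta((1+j)^{-1/2})$. Lagrange inversion (see \cite{FS09}) gives
\begin{equation}\label{eq:trees}
 \frac1{1-T}=\sum_{j\ge0}\sigma_jz^j,\qquad
 T=\sum_{j\ge1}\frac{\sigma_j}{j}z^j,\qquad
 (1-T)^2=1-\sum_{j\ge1}\frac{2\sigma_j}{j^2}z^j.
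\end{equation}
At the point $\zeta=e^{-\alpha}/s(\lambda)$, we have $1-T(\zeta)=\beta$.

\paragraph{Graphs and multigraphs}

Let $G_j(w)$ count the connected graphs on $j$ vertices by edges. The generating functions of graphs and of multigraphs are
\[
 \sg(z,w)=\sum_{j\ge0}(1+w)^{\binom j2}\frac{z^j}{j!},\qquad
 \mg(z,t)=\sum_{j\ge0}e^{tj^2/2}\frac{z^j}{j!}=\sg(ze^{t/2},e^t-1).
\]
Connected multigraphs, with $t$ marking the excess, are thus counted by
\[
 W(z,t)=\log\mg\Big(\frac z{et},t\Big)=\sum_{j\ge1}W_j(t)z^j,\qquad
 W_j(t)=\frac{e^{jt/2}\,G_j(e^t-1)}{(et)^j\,j!}.
\]
We use two classical facts. The first is the kernel decomposition \citep{W77,JKLP93}: we have $[t^0]W=-\frac12\log(1-T)$, and for $r\ge1$ the series $[t^r]W$ is a nonnegative linear combination of the $T^v/(1-T)^{v+r}$ with $1\le v\le2r$. The second \citep{MR68} is that $G_j(w)=w^{j-1}I_j(1+w)$, where the polynomial $I_j$ has nonnegative coefficients and $I_j(1)=j^{j-2}$. It implies
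\begin{equation}\label{eq:left}
 |W_n(t)|\le\frac{\sigma_n}{n^2|t|}\qquad\text{when }\re t\le0.
\end{equation}

\section{Exact enumeration}

For $|t|\le1$ and complex $\nu$, let
\[
 Q_\nu(t)=\exp\Big(-\frac{(2+\alpha)\nu-1}{2}\,t-\big((1+\alpha)\nu+1\big)\log s(t)\Big).
\]
When $|\nu t|=\bigO(\lambda)$, the exponent is $\bigO(1+\alpha^2)$, so $Q_\nu(t)\lesssim1$.

\begin{theorem}\label{th:exact}
Let $A(z,t)=\sum_{j\ge0}A_j(t)z^j$, where $A_j(t)=\sigma_js(jt)^j$. Then
\[
 W(z,t)+W(z,-t)=\log A(z,t)\qquad\text{and}\qquad\csg_{n,k}=e^nn!\,[t^k]\,W_n(t)Q_n(t).
\]
\end{theorem}

\begin{proof}
The coefficient of $z^j/j!$ in $\mg(z,t)\mg(-z,-t)$ is
\[
 \sum_i\binom ji(-1)^ie^{t((j-i)^2-i^2)/2}=e^{tj^2/2}(1-e^{-jt})^j=\big(jt\,s(jt)\big)^j.
\]
This proves the first identity. For the second, substitute $w=e^t-1=te^{t/2}s(t)$ in the residue of $G_n(w)w^{-n-k-1}dw$.
\end{proof}

We write $P=1/A=\sum_jP_j(t)z^j$ and $H=z\partial_z\log A=\sum_jH_j(t)z^j$. In particular $P(z,0)=1-T$.

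\begin{lemma}\label{th:pos}
For $j\ge1$, each function $f$ among $A_j$, $-P_j$, $H_j$ is even and entire, has nonnegative Taylor coefficients, and satisfies $|f(t)|\le f(\re t)$.
\end{lemma}

\begin{proof}
A \emph{bridge} is a sequence $(n_1,\dots,n_j)$ of nonnegative integers with sum $j$. Its heights are $S_i=n_1+\dots+n_i-i$. The multinomial theorem gives
\[
 A_j(t)=\frac{s(t)^j}{e^jj!}\bigg(\sum_{i=1}^je^{t(\frac{j+1}2-i)}\bigg)^j
 =\frac{s(t)^j}{e^j}\sum_{\text{bridges}}\frac{e^{t(S_1+\dots+S_j)}}{n_1!\cdots n_j!}.
\]
A bridge factors uniquely at its zero heights, so $-P_j$ is the same sum over the bridges with $S_i\ne0$ for $0<i<j$. Moreover $H=-A\,z\partial_zP$. Hence each $f$ is $s(t)^j$ times a nonnegative combination of exponentials $e^{rt}$ with $r$ real. It is even because $A$ is. We conclude using $s(t)=\int_{-1/2}^{1/2}e^{rt}dr$.
\end{proof}

Let $Y$ be twice the part of $W$ of positive even degree in $t$, and let $\bar A=A(z,t)-A(z,0)$. By Theorem~\ref{th:exact},
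\begin{equation}\label{eq:Y}
 A=\frac{e^Y}{1-T},\qquad P=(1-T)e^{-Y},\qquad e^Y-1=(1-T)\bar A.
\end{equation}
By the kernel decomposition, $Y$ and $(1-T)Y$ have nonnegative coefficients.

\begin{lemma}\label{th:bounds}
For $j\ge1$ and $t\ge0$, with $X=jt$, we have
\begin{align*}
 |P_j(t)-P_j(0)|\le[z^j](1-T)^2\bar A&\le Cj^{-1/2}X^2s(X)^j,\\
 [z^j](1-T)\bar A&\le Cj^{-1/2}X\,s(X)^j,\\
 H_j(t)&\le C(1+j^{1/2}X)\,s(X)^j.
\end{align*}
\end{lemma}

\begin{proof}
The first inequality holds because $(1-T)(e^Y-1)$ dominates $(1-T)(e^{-Y}-1)$ coefficientwise in absolute value. Let $\bar A_l=\sigma_l(s(lt)^l-1)$, and $\bar A_l=0$ for $l<0$. The derivative of $l\log s(lt)$ in $l$ is at most $(lt)^2$, and $\sigma_l$ decreases. Hence $\bar A_l-\bar A_{l-1}\le\sigma_l(lt)^2s(lt)^l$, and
\[
 \bar A_j-\bar A_{j-i}\le Cj^{-1/2}s(X)^j\min(1,iX^2).
\]
By~\eqref{eq:trees}, the coefficients of $z^j$ in $(1-T)^2\bar A$ and $(1-T)\bar A$ are the sums of these differences over $i\ge1$, with respective weights $2\sigma_i/i^2$ and $\sigma_i/i$. This gives their bounds. Finally,
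\[
 H_j(t)=[z^j]\frac{T}{(1-T)^2}+j[z^j]Y\le\sum_i\sigma_i\sigma_{j-i}+j[z^j](1-T)\bar A.\qedhere
\]
\end{proof}

\section{Asymptotics of connected graphs}\label{sec:asym}

We first reduce $\csg_{n,k}$ to a saddle-point integral in one variable. Its amplitude is then expanded by Cauchy's formula, with $n$ treated as a complex variable. The main case is
\begin{equation}\label{eq:H}
 k\ge C_0(1+\alpha^2),
\end{equation}
where $C_0$ is a large constant. Under this assumption, $1/k$, $1/n$ and $\lambda/n$ are as small as we wish.

\paragraph{Isolating one large factor}

\begin{lemma}\label{th:split}
Assume~\eqref{eq:H}, and let $\Gamma$ be the right half of the circle $|t|=2\lambda/n$. Then
\[
 \csg_{n,k}=\sum_{0\le j<n/2}\frac{e^nn!}{2\pi\ii}\int_\Gamma P_j(t)A_{n-j}(t)Q_n(t)\frac{dt}{t^{k+1}}
 +\Os\Big(D_{n,k}\frac{2^{-k}}{\sqrt k}\Big).
\]
\end{lemma}

\begin{proof}
Write the coefficient of Theorem~\ref{th:exact} as an integral over $t=2\lambda e^{\ii\theta}/n$. By~\eqref{eq:D}, we may discard from $W_n$ any term whose modulus has integral $\Os(s(\lambda)^n/(n\sqrt k))$ with respect to $\theta$. By~\eqref{eq:left}, we may thus discard the left half of the circle, and replace $W_n(t)$ on $\Gamma$ with $W_n(t)+W_n(-t)=H_n(t)/n$.

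Let the superscripts $\le$ and $>$ select the terms of degree at most $n/2$ and more than $n/2$ in $z$. Modulo $z^{n+1}$, the relation $HA=z\partial_zA$ gives $H^>A+HA^>+(H^\le A^\le)^>=z\partial_zA^>$, that is,
\[
 H^>=z\partial_z(PA^>)-P\,(H^\le A^\le)^>.
\]
The first term produces the stated sum. The coefficient of $z^n$ in the second is bounded by $\sum|H_{j_1}A_{j_2}P_{j_3}|$, over $j_1+j_2+j_3=n$ with all $j_l\le n/2$.

Let $i$ be the smallest of the three indices. The other two are at least $n/4$, and there are $\bigO(1+i)$ triples for each $i$. Since $\sum_lj_l(n/2-j_l)\ge in/6$, convexity gives
\[
 \sum_lj_l\log s(j_l\re t)\le\frac{2\cos\theta}{n}\sum_lj_l^2\,\log s(\lambda)\le n\log s(\lambda)-\frac{\alpha i}6-ck\theta^2.
\]
By Lemmas~\ref{th:pos} and~\ref{th:bounds}, the remaining factors in $H_j$, $A_j$, $P_j$ are $\Os$ of $(1+\alpha j)^{1/2}$, $(1+j)^{-1/2}$, $(1+j)^{-3/2}(1+\alpha j)$. According as $i$ is $j_1$, $j_2$ or $j_3$, their product is $\Os$ of
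\[
 \alpha^2(1+\alpha i)^{1/2},\qquad\alpha^{3/2}(1+i)^{-1/2},\qquad\alpha^{1/2}(1+i)^{-3/2}(1+\alpha i).
\]
Multiplied by $(1+i)e^{-\alpha i/6}$, each has sum $\Os(1)$ over $i$. The discarded part of $H_n/n$ is therefore $\Os(s(\lambda)^ne^{-ck\theta^2}/n)$, as required.
\end{proof}

\paragraph{Three auxiliary lemmas}

The next three statements are proved in the Appendix. The first sharpens Lemma~\ref{th:bounds} near the saddle point.

\begin{lemma}\label{th:Pj}
If $\alpha j\ge1$ and $\epsilon=|jt/\lambda-1|\le1/4$, then
\[
 P_j(t)=-\beta^2A_j(t)+\Os\big((\alpha\epsilon+1/j)A_j(|t|)\big).
\]
\end{lemma}

The other two provide our contours. For $|\im\tau|<\pi/2$, $v\notin[0,1]$ and $0\le\rho<0.7$, set
\[
 g(\tau)=\frac1\alpha\log\frac{s(\lambda e^\tau)}{s(\lambda)},\qquad R(v)=-v\log\Big(1-\frac1v\Big),
\]
\[
 \kappa=\frac1{1-\rho},\qquad\delta=0.6\log\kappa<0.73,\qquad\eta=L\Big(1-\frac\rho{0.7}\Big).
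\]
The value $0.7$ is chosen slightly above $L$.

\begin{lemma}\label{th:morse}
There is a holomorphic function $\tau(y)$ on the disc $|y|^2<0.7$ with $\tau(0)=0$, $\tau'(0)=\ii\sqrt{2/b}$ and $g(\tau(y))-\tau(y)=-y^2$. Both $\tau$ and $\tau'$ are $\bigO(1)$. When $|y|^2\le\rho$, the point $x=x(y)=\lambda e^{\tau(y)}$ satisfies
\[
 |x|\le\kappa\re x,\qquad s(|x|)\le\kappa^\alpha|s(x)|,\qquad s(\re x)\le e^{\alpha\delta}|s(x)|.
\]
\end{lemma}

\begin{lemma}\label{th:curve}
Let $M=\max(1,\sqrt{\kappa^2-1})$, and let $\mC_\rho$ be the boundary of $\{|v-1|\le\kappa\}\cup\{|v|\le M\}$. Then
\[
 \re R(v)\ge\delta+\eta|v|\qquad\text{on }\mC_\rho.
\]
A small fixed deformation of $\mC_0$ near $v=-1$ gives a curve $\mC^*$ on which $\re R(v)\ge|v|(L+c|v-2|^2)$.
\end{lemma}

\paragraph{The coefficients}

With $\{r\}$ denoting the fractional part, define
\[
 \omega_j(\nu)=\exp\int_0^j\frac{\{r\}\,dr}{\nu-j+r},\qquad
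 f_j(x,\nu)=\omega_j(\nu)\Big(1-\frac j\nu\Big)^{\alpha\nu}\frac{P_j(t)Q_\nu(t)}{s(x)^j},
 \quad\text{where }t=\frac{x}{\nu-j}.
\]
Integration gives $\omega_j(n)=\sigma_{n-j}/\sigma_n$. After the substitution $x=(n-j)t$, the $j$th term of Lemma~\ref{th:split} becomes
\begin{equation}\label{eq:term}
 \frac{n^{n+k}}{2\pi\ii}\int f_j(x,n)\frac{s(x)^n}{x^{k+1}}dx.
\end{equation}
Each $f_j$ is holomorphic at $\nu=\infty$, say $f_j(x,\nu)=\sum_{p\ge0}f_{j,p}(x)(\alpha\nu)^{-p}$. We set
\[
 F_p(x)=\sum_{j\ge0}f_{j,p}(x),\qquad
 \mR_p(x)=\sum_{0\le j<n/2}f_j(x,n)-\sum_{q<p}F_q(x)k^{-q}.
\]
With $J(y)=\tau'(y)/\tau'(0)$ and $\gamma_\ell=(2\ell-1)!!/2^\ell=\bigO((\ell/e)^\ell)$, the coefficients of Theorem~\ref{th:main} are
\begin{equation}\label{eq:cd}
 c_d(\alpha)=\frac1\Phi\sum_{\ell+p=d}\gamma_\ell\,[y^{2\ell}]\,J(y)F_p(x(y)).
\end{equation}
Since $F_0(\lambda)=(1-T(\zeta))e^{-(1+\alpha/2)\lambda}=\Phi$, we have $c_0=1$.

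\begin{lemma}\label{th:global}
For $|y|^2\le\rho<0.7$ and $x=x(y)$, the series $F_p(x)$ converges uniformly, and
\[
 F_p(x)\lesssim\sqrt\alpha\,p!\,\eta^{-p-1}.
\]
Under~\eqref{eq:H}, we also have $\mR_p(x)\lesssim\sqrt\alpha\,k^{1-p}\,p!\,\eta^{-p-1}$.
\end{lemma}

\begin{proof}
Write $u=\alpha j$ and $U=C_1(1+\alpha^2)$. Call $j$ \emph{small} if $u\le U$, and \emph{large} otherwise. The constant $C_1$ is taken large enough that $|t|\le1$ wherever $Q_\nu(t)$ is used below, and then $C_0\ge4C_1$.

\emph{Small indices.} Suppose $|\alpha\nu|\ge2U$, $|x|=\bigO(\lambda)$ and $|\log s(x)|=\bigO(\alpha)$. The conditions on $x$ hold for $x(y)$ by~\eqref{eq:sector}. Each of $\omega_j(\nu)$, $(1-j/\nu)^{\alpha\nu}$, $s(x)^{-j}$ and $Q_\nu(t)/Q_\nu(x/\nu)$ is $1+\Os(u)$, and $|jt|\le|x|$. Lemma~\ref{th:bounds} gives
\begin{equation}\label{eq:small}
 f_j(x,\nu)=Q_\nu(x/\nu)P_j(0)+\Os\big(\alpha(1+j)^{-1/2}\big),
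 \qquad\sum_{j\text{ small}}P_j(0)=\sum_{j\text{ large}}\frac{\sigma_j}j=\bigO(\sqrt\alpha).
\end{equation}
So the sum of the $f_j$ over small $j$ is holomorphic and $\Os(\sqrt\alpha)$ for $|\alpha\nu|\ge2U$. By Cauchy's estimates and $(2U)^p\le e^{2U}p!$, it contributes $\Os(\sqrt\alpha\,p!)$ to $F_p$ and to $k^p\mR_p$.

\emph{Large indices.} If $|v-1|\ge1$ and $v$ is at distance at least $c$ from $[0,1]$, then $\omega_j(jv)=\bigO(1)$. Lemmas~\ref{th:pos} and~\ref{th:bounds} give
\begin{equation}\label{eq:large}
 f_j(x,jv)\lesssim\frac{\alpha}{\sqrt j}\,e^{-u\re R(v)}\bigg(\frac{s\big(\re\frac x{v-1}\big)}{|s(x)|}\bigg)^j.
\end{equation}
On $\mC_\rho$ we have $|x/(v-1)|\le\re x$. By Lemmas~\ref{th:morse} and~\ref{th:curve}, the right side is there at most $\alpha^{3/2}e^{-u\eta|v|}$. Taking residues outside the contour yields
\begin{align}
 f_{j,p}(x)&=\frac1{2\pi\ii}\oint f_j(x,jv)(uv)^p\frac{dv}v,\label{eq:cauchy1}\\
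 \chi_jf_j(x,n)-\sum_{q<p}\frac{f_{j,q}(x)}{k^q}&=\frac1{2\pi\ii}\oint f_j(x,jv)\frac{(uv/k)^p}{1-uv/k}\frac{dv}v.\label{eq:cauchy2}
\end{align}
Here $\chi_j=1$ if the pole $v=n/j$ is outside the contour, and the term is omitted ($\chi_j=0$) if it is inside. Comparison with an integral gives
\[
 \sum_j\alpha^{3/2}(u|v|)^pe^{-u\eta|v|}\lesssim\sqrt\alpha\,p!\,\eta^{-p-1},
\]
which proves the first claim.

In~\eqref{eq:cauchy2}, if $n/j$ is within $1/k$ of $1+\kappa$, we add to the interior of the contour the disc of radius $2/k$ about $1+\kappa$. As $u\le k$ for such $j$, this changes our bounds by a bounded factor only. Now $|1-uv/k|\ge c/k$ for all $j$, so the integrals sum to within the claimed bound.

Every $j\ge n/2$ has $\chi_j=0$. It remains to bound $f_j(x,n)$ for the $j<n/2$ with $\chi_j=0$. For these, $v=n/j$ lies in $[2,1+\kappa+1/k]$, and~\eqref{eq:large} gives
\[
 f_j(x,n)\lesssim\alpha j^{-1/2}e^{-k(R(v)-\delta)/v}.
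\]
Since $\delta<1$, the function $(R(v)-\delta)/v$ decreases for $v>1$. It is at least $\eta$ at $v=1+\kappa$. These terms thus sum to $\Os(\sqrt{\alpha k}\,e^{-k\eta})$, and $e^{-k\eta}\le p!\,(k\eta)^{-p}$.
\end{proof}

We now restrict the integrals~\eqref{eq:term} to a common arc of steepest descent.

\begin{lemma}\label{th:arc}
Assume~\eqref{eq:H}, and let $\rho<0.7$ satisfy $\rho=0.7-\bigO(1/k)$. Then
\[
 \frac{\csg_{n,k}}{D_{n,k}}=\frac1\Phi\sqrt{\frac k\pi}\int_{-\sqrt\rho}^{\sqrt\rho}J(y)\sum_{0\le j<n/2}f_j(x(y),n)\,e^{-ky^2}dy+\Os\Big(\frac{2^{-k}}{\sqrt k}\Big).
\]
\end{lemma}

\begin{proof}
Let $N=n-j$. We deform the path in~\eqref{eq:term} into the arc $x(y)$, $-\sqrt\rho\le y\le\sqrt\rho$, and two conjugate tails. By~\eqref{eq:D}, the arc gives the stated integral. The upper tail starts at $x_0=x(\sqrt\rho)$, follows the circle $|x|=|x_0|$ to $\ii|x_0|$, and then follows the imaginary axis to $2\ii\lambda N/n$. Its length for the measure $|dx/x|$ is $\bigO(1)$.

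By the product formula, $|s|$ decreases along the circular part. Next, $|s(\ii r)|$ decreases for $0\le r\le2\pi$ and stays below $0.3$ afterwards, whereas $|s(x_0)|\ge\re x_0/|x_0|\ge0.3$. So on the circular part, and on the segment if it goes outwards,
\[
 |s(x)|^N|x|^{-k}\le|s(x_0)|^N|x_0|^{-k},\qquad0\le\re(jx/N)\le\re x_0.
\]
If the segment goes inwards, then $|x|\ge2\lambda N/n$, $|s(x)|\le1$ and $|P_j(x/N)|\le|P_j(0)|$ on it. Using $(N/n)^k\le e^{-u}$ and Lemmas~\ref{th:pos}, \ref{th:bounds} and~\ref{th:morse}, we get on the tails
\[
 f_j(x,n)\frac{s(x)^nx^{-k}}{s(\lambda)^n\lambda^{-k}}
 \lesssim\frac{(1+u)e^{-(1-\delta)u}e^{-k\rho}+2^{-k}e^{-k/2}}{(1+j)^{3/2}}
 \lesssim\frac{e^{-0.7k}}{(1+j)^{3/2}}.
\]
The sum over large $j$ is $\Os(\sqrt\alpha\,e^{-0.7k})$, and so is the sum over all $j$ if $\alpha\ge c$.

If $\alpha$ is below a small constant, the tails lie in $|x|\le1$, so~\eqref{eq:small} applies on them. For small $j$, the same estimates bound the ratio $s(x)^nx^{-k}/(s(\lambda)^n\lambda^{-k})$ by $\Os(e^{-0.7k})$ there. The $j$th tail and the $0$th differ by a segment of length $\bigO(j/n)$ for $|dx/x|$, and $|P_j(0)|\,j/n=\bigO(\alpha(1+j)^{-1/2})$. We may thus use the $0$th tail for all small $j$, and~\eqref{eq:small} again gives $\Os(\sqrt\alpha\,e^{-0.7k})$.

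Relative to $D_{n,k}$, the tails contribute $\Os(\sqrt k\,e^{-0.7k})$. This suffices because $0.7>L$.
\end{proof}

\paragraph{The least terms}

Lemma~\ref{th:global} loses powers of $k$. The next lemma is sharp in the only range where this matters.

\begin{lemma}\label{th:local}
Let $k$ be a real number satisfying~\eqref{eq:H}, and $n=k/\alpha$. Suppose that $|p-kL|$ and $k|y|^2$ are at most $3\log^2k$, and put
\[
 \varepsilon=\sqrt{\alpha/k}\;2^{-k}\,(1+|p-kL|)\,e^{0.6k|y|^2}.
\]
Then
\begin{equation}\label{eq:local1}
 \frac{F_p(x(y))}{k^p}=-\frac{\Phi^2\,2^{-k}}{\sqrt{2\pi\alpha kL(1+2b)}}\exp\Big(\frac{bky^2}{1+2b}\Big)+\Os\Big(\frac\varepsilon{\sqrt k}\Big).
\end{equation}
If $n$ is an integer, then also
\begin{equation}\label{eq:local2}
 J(y)\mR_p(x(y))+J(-y)\mR_p(x(-y))\lesssim\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
The small indices contribute $\Os(\sqrt\alpha\,p!/k^p)=\Os(\sqrt\alpha\,2^{-k}e^{-ck})$. For the large ones, we use~\eqref{eq:cauchy1} and~\eqref{eq:cauchy2} on $\mC^*$. Write $u=k(1+\xi)/2$. Near $v=2$, write $v=1+e^\psi$ with $\psi$ imaginary. For $j=n/2$ in~\eqref{eq:cauchy2}, we indent the contour along $|\psi|=k^{-1/2}$, $\re\psi\ge0$. Then $\chi_j=1$ exactly when $j<n/2$, as in the definition of $\mR_p$.

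\emph{Localization.} Let $r=u|v|/k$. The last factor of~\eqref{eq:large} is at most $(1-|y|^2)^{-u}$ by Lemma~\ref{th:morse}. So on $\mC^*$,
\[
 f_j(x,jv)\,r^p\lesssim\alpha^{3/2}2^{-k}r^{p-kL}\exp\big(-kL(r-1-\log r)-ckr|v-2|^2+Cr\log^2k\big).
\]
Outside the box $|\xi|,|\psi|\le k^{-2/5}$, we also have $|1-uv/k|\ge ck^{-2/5}$. The contribution of this outer region to either sum is therefore $\Os(\sqrt\alpha\,2^{-k}e^{-ck^{1/5}})$.

\emph{Expansion in the box.} Up to errors $\bigO(k(|\xi|+|\psi|+|y|)^3)$, Taylor's formula gives
\begin{align*}
 kL\log(uv/k)-uR(v)&=-kL+u\psi-\frac{kL}2\Big(\xi+\frac\psi2\Big)^2+\frac k8\psi^2,\\
 u\big(g(\tau-\psi)-g(\tau)\big)&=-u\psi+\frac{kb}4\psi^2-\ii k\sqrt{b/2}\;y\psi,
\end{align*}
where $\tau=\tau(y)$. The sum of the right sides is $-kL+k\Psi$, with
\[
 \Psi=-\frac L2\Big(\xi+\frac\psi2\Big)^2+\frac{1+2b}8\psi^2-\ii\sqrt{b/2}\;y\psi.
\]
For imaginary $\psi$, we have $\re\Psi\le\frac12|y|^2-\frac L2\xi^2-\frac{1-L}8|\psi|^2$. Let $h=|\xi|+|\psi|+|y|+1/k$. Then
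\[
 \omega_j(jv)=\sqrt2+\Os(h),\qquad Q_{jv}(t)=e^{-(2+\alpha)\lambda}+\Os(h),\qquad\sigma_j=\sqrt{\frac\alpha{\pi k}}\,(1+\Os(h)).
\]
Since $jt=\lambda e^{\tau-\psi}$, Lemma~\ref{th:Pj} gives
\[
 \frac{P_j(t)}{s(x)^j}=-\beta^2\sigma_j\Big(e^{u(g(\tau-\psi)-g(\tau))}+\Os\big(h\,e^{u(g(\re(\tau-\psi))-\re g(\tau))}\big)\Big).
\]
For imaginary $\psi$, the last exponent is at most $-u\log(1-|y|^2)\le0.55k|y|^2$. We multiply these estimates, and absorb the powers of $\sqrt k\,h$ in the Gaussian factors. The result is
\begin{equation}\label{eq:gauss}
 f_j(x,jv)\Big(\frac{uv}k\Big)^p\frac{dv}v=-\Phi^2\,2^{-k}\sqrt{\frac\alpha{2\pi k}}\,\Big(e^{k\Psi}+\Os\big(\mG/\sqrt k\big)\Big)d\psi,
\end{equation}
where $\mG=(1+|p-kL|)\exp\big(0.6k|y|^2-ck(\xi^2+|\psi|^2)\big)$. This also holds on the indentation. Indeed, the terms $\pm u\re\psi$ cancel there, and the other exponents change by $\bigO(1+\sqrt k|y|)$.

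\emph{Proof of~\eqref{eq:local1}.} The variable $\xi$ runs through a progression of step $2/n$. Replacing the sum over $j$ with $\frac n2\int d\xi$ costs at most the total variation of $e^{k\Psi}$ in $\xi$. This is within the error term, because $\sqrt k/n\lesssim k^{-1/2}$. Integrating first over $\xi\in\mathbb R$ and then over $\psi\in\ii\mathbb R$, we find
\[
 \frac n2\cdot\frac1{2\pi\ii}\iint e^{k\Psi}d\xi\,d\psi=\frac1{\alpha\sqrt{L(1+2b)}}\exp\Big(\frac{bky^2}{1+2b}\Big).
\]

\emph{Proof of~\eqref{eq:local2}.} We multiply~\eqref{eq:gauss} by $(1-uv/k)^{-1}=-(\xi+\psi/2)^{-1}+\bigO(1)$. The index $j=n/2$ contributes $\Os(\varepsilon)$, since $|\psi|\ge k^{-1/2}$ on its contour. The other indices have $|\xi|\ge1/n$, and comparison with a plane integral gives
\[
 \sum_{j\ne n/2}\int\frac{e^{-ck(\xi^2+|\psi|^2)}}{|\xi+\psi/2|}\,|d\psi|=\bigO\Big(\frac n{\sqrt k}\Big).
\]
Hence $\mR_p(x(y))=S(y)+\Os(\varepsilon)$, where
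\[
 S(y)=\frac{\Phi^2\,2^{-k}}{2\pi\ii}\sqrt{\frac\alpha{2\pi k}}\sum_{j\ne n/2}\int\frac{e^{k\Psi}\,d\psi}{\xi+\psi/2}\lesssim\sqrt\alpha\,2^{-k}e^{k|y|^2/2},
\]
the sum and the integral being restricted to the box. Because $n$ is an integer, $j\mapsto n-j$ changes $\xi$ into $-\xi$. The form $\Psi$ is invariant under $(\xi,\psi,y)\mapsto(-\xi,-\psi,-y)$, while the denominator changes sign. So $S$ is odd. We conclude with $J(y)-J(-y)=\bigO(|y|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In part (i), set $d=\lceil kL\rceil$. In part (ii), set $k=d/L$.

Suppose first that~\eqref{eq:H} fails, so that $C^k\lesssim1$ for any absolute $C$. Lemma~\ref{th:global} with $\rho=0.35$ and Cauchy's estimates give $c_\ell\lesssim C^\ell\ell!$ for all $\ell$. This proves (ii), and shows that the sum in (i) is $\Os(1)$. At $t=\lambda/n$, Theorem~\ref{th:exact}, Lemma~\ref{th:bounds} and~\eqref{eq:left} give
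\[
 \csg_{n,k}\le t^{-n-k}G_n(t)\le e^nn!\,t^{-k}W_n(t)\lesssim\sqrt k\,D_{n,k},
\]
which proves (i).

Now assume~\eqref{eq:H}. For $0\le p\le d$, put $E=d-p$ and $\rho_p=0.7E/(d+1)$. Then
\[
 1.005E\le k\rho_p\le1.01E,
\]
and the corresponding value of $\eta$ is $L(p+1)/(d+1)$. By Lemma~\ref{th:global} and Stirling's formula,
\begin{equation}\label{eq:crude}
 k^{-p}|F_p(x(y))|+|\mR_{p+1}(x(y))|\lesssim\sqrt\alpha\,k^3e^{-p}\qquad\text{for }|y|^2\le\rho_p.
\end{equation}

\emph{Part (ii).} Multiply~\eqref{eq:cd} by $k^{-d}$. For $\ell>\log^2k$, Cauchy's estimate on $|y|^2=\rho_{d-\ell}$ and~\eqref{eq:crude} bound the $\ell$th term by $\Os(k^32^{-k}1.005^{-\ell})$. These terms are negligible.

For $\ell\le\log^2k$, we use~\eqref{eq:local1} and $J(y)=1+\bigO(|y|)$ on the circle $k|y|^2=\ell+1$. The error in the $\ell$th term is $\Os(2^{-k}k^{-1}(1+\ell)e^{-0.4\ell})$, which is summable. The main terms are summed with $\sum_\ell\gamma_\ell z^\ell/\ell!=(1-z)^{-1/2}$ at $z=b/(1+2b)\le2/5$. We obtain
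\[
 \frac{c_d(\alpha)}{k^d}=-\frac{\Phi\,2^{-k}}{\sqrt{2\pi d\,\alpha(1+b)}}+\Os\Big(\frac{2^{-k}}k\Big).
\]
Since $2^{-k}=e^{-d}$, Stirling's formula and~\eqref{eq:D} give (ii).

\emph{Part (i).} Apply Lemma~\ref{th:arc} with $\rho=\rho_0$. For $0<y^2\le\rho_0$, define $q=q(y)\in\{1,\dots,d\}$ by $\rho_q<y^2\le\rho_{q-1}$. We write the amplitude as $\sum_{p<q}F_pk^{-p}+\mR_q$. Up to $\Os(\sqrt{\alpha/k}\,2^{-k})$, the quantity $\Phi\Err_d$ equals
\begin{multline}\label{eq:final}
 \sqrt{\frac k\pi}\int_{y^2\le\rho_0}J(y)\mR_{q(y)}(x(y))e^{-ky^2}dy\\
 +\sum_{p<d}k^{-p}\bigg(\sqrt{\frac k\pi}\int_{y^2\le\rho_p}J(y)F_p(x(y))e^{-ky^2}dy-\sum_{\ell<E}\frac{\gamma_\ell}{k^\ell}[y^{2\ell}]J(y)F_p(x(y))\bigg).
\end{multline}
It remains to show that this is $\Os(\sqrt{\alpha/k}\,2^{-k})$.

In the first integral, $0\le d-q\le ky^2/1.005$. Where $ky^2>\log^2k$, Equation~\eqref{eq:crude} bounds the integrand by $\Os(\sqrt\alpha\,k^32^{-k}e^{-cky^2})$, which is negligible. On the rest, we pair $y$ with $-y$ and apply~\eqref{eq:local2}. The contribution is
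\[
 \lesssim\sqrt\alpha\,2^{-k}\int(1+ky^2)e^{-0.4ky^2}dy\lesssim\sqrt{\alpha/k}\;2^{-k}.
\]

For the sum, let $B_p$ be the maximum of $|J(y)F_p(x(y))|$ on the disc $|y|^2\le\rho_p$. By Cauchy's estimates and the Schwarz lemma, the even part of this function differs on the disc from its Taylor polynomial of degree less than $2E$ by at most $(E+1)B_p(|y|^2/\rho_p)^E$. The same quantity bounds that polynomial outside the disc. So the $p$th term of the sum in~\eqref{eq:final} is at most
\[
 k^{-p}B_p(E+1)\gamma_E(k\rho_p)^{-E}\le Ck^{-p}B_p\,E\,e^{-E}\,1.005^{-E}.
\]
For $E>\log^2k$, this is $\Os(\sqrt\alpha\,k^42^{-k}1.005^{-E})$ by~\eqref{eq:crude}. For $E\le\log^2k$, it is $\Os(\sqrt{\alpha/k}\,2^{-k}E^2e^{-0.39E})$ by~\eqref{eq:local1}. Summing over $E$ completes the proof.
\end{proof}

\paragraph{Dense graphs}

For $n^{3/2}\le k\le\binom n2-n$, the binomial expansion of \cite{W70} already has relative error at most $2^{-k+o(k)}$. Let $m=n+k$. Modulo $z^{n+1}$, we have $\log\sg=\sg^>/\sg+\log\sg^\le$. The last term expands over the set partitions with blocks of size at most $n/2$, with weight $\pm(q-1)!$ for $q$ blocks. The absolute weights sum to at most $n^n$, and at most half of the pairs of vertices lie inside blocks. Hence
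\[
 \bigg|\csg_{n,k}-n!\,[z^nw^m]\frac{\sg^>(z,w)}{\sg(z,w)}\bigg|\le n^n\,2^{-m}\binom{\binom n2}{m},
\]
and the last binomial coefficient is asymptotic to $\csg_{n,k}$ in this range \citep{ER59}.

\section{Appendix}

\subsection{The coefficients of $1/A$}

\begin{proof}[Proof of Lemma~\ref{th:Pj}]
Equation~\eqref{eq:Y} gives
\[
 P+(1-T)^2A=2(1-T)+(1-T)(e^Y+e^{-Y}-2).
\]
The coefficient of $z^j$ in $1-T$ is $\bigO(j^{-3/2})$. The last term has nonnegative coefficients, dominated by those of $(1-T)(e^Y-1)^2=(1-T)^2\bar A\cdot(1-T)\bar A$. By Lemma~\ref{th:bounds} and the convexity of $\log s$, its coefficient of $z^j$ has modulus at most
\[
 C|t|^3s(j|t|)^j\sum_{0<i<j}i^{3/2}(j-i)^{1/2}e^{-c\alpha\min(i,j-i)}\lesssim j^{-3/2}s(j|t|)^j.
\]
Here we used $|t|\lesssim\sqrt\alpha/j$ and $\alpha j\ge1$. Both contributions are $\Os(A_j(|t|)/j)$.

With $A_l=0$ for $l<0$, Equation~\eqref{eq:trees} gives
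\[
 [z^j](1-T)^2A-\beta^2A_j=\sum_{i\ge1}\frac{2\sigma_i}{i^2}\big(\zeta^iA_j-A_{j-i}\big).
\]
The terms with $i>j/2$ sum to $\bigO(j^{-2}s(j|t|)^j)$. Let $i\le j/2$. The derivative of $l\log s(lt)$ in $l$ is $(\log s+\mu)(lt)$, and $(\log s+\mu)(\lambda)=-\log\zeta$. So~\eqref{eq:sector} and Cauchy's estimates yield
\[
 \log(A_{j-i}/A_j)=i\log\zeta+\bigO\big(\alpha i(\epsilon+i/j)+i/j\big).
\]
Both $|A_{j-i}(t)|$ and $\zeta^i|A_j(t)|$ are $\bigO(e^{-c\alpha i}A_j(|t|))$. Since $|e^a-e^{a'}|\le|a-a'|\max(|e^a|,|e^{a'}|)$, these terms sum to at most
\[
 CA_j(|t|)\sum_{i\ge1}i^{-3/2}e^{-c\alpha i}\Big(\alpha\epsilon+\frac{1+\alpha i}j\Big)=\bigO\big((\alpha\epsilon+1/j)A_j(|t|)\big).\qedhere
\]
\end{proof}

\subsection{The steepest descent coordinate}

\begin{proof}[Proof of Lemma~\ref{th:morse}]
Let $\phi(\tau)=g(\tau)-\tau$, $\tau=r+\ii\theta$ and $x=\lambda e^\tau$. Then $\phi'(\tau)=\mu(x)/\alpha-1$, $\phi(0)=\phi'(0)=0$ and $\phi''(0)=b$. We first prove that, in the strip $|\theta|\le\arccos0.3$,
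\begin{equation}\label{eq:three}
 |\phi'(\tau)|\ge|\sin\theta|,\qquad
 |\phi'(\tau)|\ge\cos\theta\,|e^r-1|,\qquad
 |\phi'(\tau)|\ge\cos\theta\,|g'(\tau)-g'(r)|.
\end{equation}
By symmetry and continuity, we may assume $\theta>0$.

For the first inequality, it suffices to show $\im(\mu(x)/x)\ge0$, since then $\im(e^{-\ii\theta}\phi')\ge\sin\theta$. With $x/2=p+\ii q$, this reads
\[
 \frac{\sin q\cos q}{\sinh^2p+\sin^2q}\le\frac q{p^2+q^2}.
\]
For $q\le\pi$, it follows from $\sin q\cos q\le q$, $q\cos q\le\sin q$ and $p\le\sinh p$. For $q\ge\pi$, the left side equals $\sin2q/(\cosh2p-\cos2q)$, which is at most $1/\sinh2p$. In the strip $q\le3.18p$, so $p\ge0.98$. For such $p$,
\[
 \frac{\sinh2p}p\ge3.18+\frac p\pi\ge\frac{p^2+q^2}{pq}.
\]
Indeed, the left inequality holds at $p=0.98$, and $\sinh(2p)/p$ has derivative at least $8p/3$.

For the other two inequalities, let $a$ run over the numbers $4\pi^2l^2$. We have
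\[
 \mu(x)-\mu(\lambda)=\sum_a\frac{2a(x^2-\lambda^2)}{(x^2+a)(\lambda^2+a)},\qquad
 \re\frac{e^{\ii\theta}}{x^2+a}\ge\frac{\cos\theta}{|x|^2+a}.
\]
Hence $|\phi'(\tau)|\ge\cos\theta\,|\phi'(r)|$, and $|\phi'(r)|\ge|e^r-1|$ because $\mu(x)/x$ increases. Finally,
\[
 \bigg|\frac{x^2}{x^2+a}-\frac{|x|^2}{|x|^2+a}\bigg|=\frac{2a|x|^2\sin\theta}{|x^2+a|\,(|x|^2+a)}\le\frac1{\cos\theta}\im\frac{x^2}{x^2+a},
\]
and summing over $a$ completes the proof of~\eqref{eq:three}.

The equation $\phi(\tau)=-y^2$ defines $\tau(y)$ near $0$. We continue it along a ray, with $\rho=|y|^2$ as the parameter, so that $|\phi'(\tau)|\,|d\tau|=d\rho$. The function $\Delta=g(r)-\re g(\tau)$ has a gradient of norm $|g'(\tau)-g'(r)|$. By~\eqref{eq:three}, we have $|\phi'(\tau)|\ge c\min(1,|\tau|)$ and
\[
 |d\cos\theta|\le d\rho,\qquad\min(1,|\tau|)\,|d\tau|\le C\,d\rho,\qquad|d\Delta|\le d\rho/\cos\theta.
\]
Integration gives $\cos\theta\ge1-\rho$, $\tau=\bigO(1)$ and $\Delta\le\log\kappa$. So for $\rho<0.7$, the path stays in a bounded part of the interior of the strip. It meets no zero of $\phi'$ after leaving $0$. The continuation therefore exists along every ray, and $\tau$ is holomorphic on the disc. By~\eqref{eq:sector}, $|y|^2=|\phi(\tau)|=\bigO(|\tau|^2)$, so $\tau'=-2y/\phi'(\tau)=\bigO(1)$.

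The bounds on $\cos\theta$ and $\Delta$ are the first two inequalities of the lemma. For the third, let $z=|x|^2\sin^2\theta/(|x|^2+a)$. The factors indexed by $a$ in $s(\re x)/s(|x|)$ and in $|s(x)|^2/s(|x|)^2$ are respectively
\[
 1-z\qquad\text{and}\qquad1-4z+\frac{4z^2}{\sin^2\theta}\ge1-4z+4.39z^2.
\]
We have
\[
 1-4z+4.39z^2-(1-z)^5=z\big((z^2-2.5z+0.8)^2+2.15z^2-1.61z+0.36\big)\ge0,
\]
since the last quadratic has negative discriminant. Taking the product over $a$ gives
\[
 \frac{s(\re x)}{|s(x)|}\le\Big(\frac{s(|x|)}{|s(x)|}\Big)^{3/5}\le e^{\alpha\delta}.\qedhere
\]
\end{proof}

\subsection{The contour in the complex size variable}

\begin{proof}[Proof of Lemma~\ref{th:curve}]
We use $\eta\le L-0.99\rho$ and $R(v)=\int_0^1\frac{v\,da}{v-a}$.

\emph{The arc $|v|=M$.} Since $M\ge1$, we have $\re\frac v{v-a}\ge\frac M{M+a}$. Hence $\re R(v)\ge M\log(1+1/M)$, strictly unless $v=-M$. We must check that
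\[
 \log(1+1/M)-\delta/M\ge L-0.99\rho.
\]
If $\kappa\le\sqrt2$, then $M=1$ and $\delta\le0.6\kappa\rho\le0.85\rho$, so this holds. Otherwise $\kappa^2=1+M^2$, and we use the elementary bounds
\[
 \frac{\log(1+M^2)}M\le0.81,\qquad\frac1{\sqrt{1+M^2}}-\log\Big(1+\frac1M\Big)\le0.05.
\]
(Each function has a single critical point. The maxima are $0.804\ldots$ near $M=1.98$, and $0.044\ldots$ near $M=1.64$.) They give
\[
 \log(1+1/M)-\delta/M\ge(1-\rho)-0.05-0.243\ge L-0.99\rho.
\]

\emph{The point $v=1+\kappa$.} There $R(v)/v=L+\log(1-\rho/2)\ge L-0.62\rho$. Since $\log\kappa\le(\kappa-1/\kappa)/2$, we also have $\delta/v\le0.3\rho$. So the inequality holds at this point.

\emph{The arc $|v-1|=\kappa$.} Here $\re R$ is a function of $r=|v|\in[M,1+\kappa]$, and the inequality is known at both ends of this interval. It suffices to prove that this function is concave. Let $w=v-1$, and let $\vartheta$ be the angle between $v$ and $w$. We differentiate along the circle, using $wR'(v)=\int_0^1\frac{w\,da}{w+a}-1$, and then substitute $a=\kappa/(\kappa+rz)$. This gives
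\[
 \frac{d\re R}{dr}=r\int_0^1\frac{a\,da}{|w+a|^2}=\int_0^\infty\frac{dz}{(\kappa+rz)(1+2z\cos\vartheta+z^2)}.
\]
Now $\cos\vartheta=(r^2+\kappa^2-1)/(2r\kappa)$ increases with $r$ when $r^2\ge\kappa^2-1$. So the derivative decreases, as required.

\emph{The curve $\mC^*$.} Take $\rho=0$. On the arc $|v-1|=1$, the concave function $\re R-Lr$ is positive at $r=1$ and vanishes at $r=2$. It is therefore at least $c(2-r)$, and $|v-2|^2=4-r^2$ on this arc. On the arc $|v|=1$, we have $\re R>L$ except at $v=-1$. On the negative axis $R(v)/|v|=\log(1+1/|v|)$, so $\re R(v)/|v|$ has a negative radial derivative near $-1$. Pushing the curve slightly towards the origin there makes the inequality strict, and compactness gives the stated bound.
\end{proof}

\end{document}
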